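\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\newtheorem{Exa}{Example}[section]
\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[An Inverse Theorem for Nonstationary Gabor Expansions]{An Inverse Theorem for Sparse Nonstationary Gabor Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study best $N$-term approximation with painless nonstationary Gabor frames. A Jackson inequality in decomposition spaces is known for these frames, while the converse Bernstein inequality has been an open problem. We show that every painless frame, over any structured covering and in any dimension, has an arbitrarily small perturbation which is painless on the same grid and satisfies the Bernstein inequality with the Jackson exponent, up to a factor $N^{o(1)}$. For the perturbed frames, the decomposition spaces determine the order of best $N$-term approximation of every signal, and thresholding attains this order. We also prove that the inequality without the extra factor fails as soon as one window is oversampled, and that for standard windows it can fail by a power of $N$.
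\end{abstract}

\maketitle

\section{Introduction}
Nonstationary Gabor frames (NSGF's) \cite{BDJHV} are redundant time-frequency systems whose resolution may vary along the frequency axis. In the \emph{painless} case \cite{DGM}, the windows are band-limited and the frame operator is a Fourier multiplier. Building on \cite{FG,BN}, Ottosen \& Nielsen \cite{ON} attached a scale of decomposition spaces to each painless NSGF and characterized these spaces by the frame coefficients. Write $X^p$ for the space corresponding to coefficients in $\ell^p$. Their result gives the Jackson inequality
\begin{equation}\label{eq:J}
\sigma_N(f)_p\leq CN^{-\alpha}\|f\|_{X^\tau},\qquad \alpha=1/\tau-1/p>0,
\end{equation}
where $\sigma_N(f)_p$ is the distance in $X^p$ from $f$ to the set $\Sigma_N$ of combinations of $N$ atoms. This leaves the possibility that a signal has very good $N$-term approximations although its frame coefficients decay slowly. To exclude it, one needs a Bernstein inequality
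\begin{equation}\label{eq:B}
\|f\|_{X^\tau}\leq CN^{\alpha}\|f\|_{X^p},\qquad f\in\Sigma_N.
\end{equation}
The existence of such an inequality is stated as an open question in \cite[Section 7]{ON} and again in \cite{ON2}. For ordinary Gabor frames the question goes back to Gr\"ochenig \& Samarah \cite{GS}, who obtained the converse estimate for local Fourier bases. The difficulty is that $N$ atoms of a redundant frame can cancel almost perfectly. The coefficients of $f\in\Sigma_N$ may then be enormous, and $f$ may consist entirely of the tails of the atoms.

Gribonval \& Nielsen showed that localization of a frame does not imply \eqref{eq:B} \cite{GN04}. They proved a Bernstein inequality with exponent $2\alpha$ for blockwise incoherent dictionaries \cite{GN06}, and with exponent $\alpha$ for finite frames with the restricted isometry property, such as Gaussian random matrices \cite{GN13}. Other positive results use exact algebraic structure. For wavelet systems this is refinability \cite{Jia}. For the Gaussian window, \eqref{eq:B} can be read off from the Schatten class criterion for Hankel forms in \cite{JPR} when $\tau\geq1$, by the rank argument familiar from rational approximation \cite{Peller}. None of this applies to painless frames. (The exponent $\alpha+1$ is claimed for general Gabor frames in \cite{SA}, but the argument applies to arbitrary coefficients a bound which is valid for the canonical ones.)

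Our main result is Theorem \ref{The:Main}. It states that the windows of any painless NSGF can be changed by an arbitrarily small amount, keeping the grid and the painless property, so that
\begin{equation}\label{eq:main}
\|f\|_{X^\tau}\leq C\Big(Ne^{C_0(\log N)^{2/3}}\Big)^{1/\tau-1/p}\|f\|_{X^p},\qquad f\in\Sigma_N,
\end{equation}
for all $0<\tau<p\leq\infty$. Nothing is assumed about the positions of the $N$ atoms or the size of their coefficients. The covering may be anisotropic, and a Gabor frame is perturbed into a Gabor frame with a single window. It follows that, for every $f\in X^p$,
\begin{equation*}
\sup\{\alpha:\sigma_N(f)_p=O(N^{-\alpha})\}=\sup\{1/\tau-1/p:f\in X^\tau\},
\end{equation*}
and that thresholding with $N^{1+\varepsilon}$ terms is as good as the best approximation with $N$ terms, up to a constant and a rapidly decreasing error (Theorem \ref{The:Inverse}).

In the opposite direction, Theorem \ref{The:Neg} shows that \eqref{eq:B} is false for all $\tau<p$ whenever one window is sampled more densely than the painless condition requires, whatever its shape. For the standard bump function, even \eqref{eq:main} is then false (Example \ref{Exa:bump}), so the perturbation cannot be omitted. We do not decide whether \eqref{eq:B} itself can hold for some painless frame in which no window is oversampled.

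Sections \ref{Sec:2} and \ref{Sec:3} introduce the spaces and the frames. The windows are constructed in Section \ref{Sec:4} by a random procedure, and Section \ref{Sec:5} bounds the amount of cancellation that they allow. We prove \eqref{eq:main} in Section \ref{Sec:6} and the negative results in Section \ref{Sec:7}. Section \ref{Sec:8} draws the consequences for nonlinear approximation.

We use the following notation. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, its inverse is $\check f=\mathcal F^{-1}f$, and $\psi(D)f=\mathcal F^{-1}(\psi\hat f)$. The spectrum of $f$ is $\supp\hat f$. On $\R^d$ we write $|x|$ for the maximum norm, and $B(x,\varrho)=\{y:|y-x|\leq\varrho\}$. For a set $E$ and a matrix $A$, $|E|$ is Lebesgue measure and $|A|=|\det A|$. By $\cG$ we denote the Gevrey class of all $\psi\in C_c^\infty$ whose derivatives of order $j$ are bounded by $C^{j+1}(j!)^2$. It contains mollifiers and cutoff functions, and each $\psi\in\cG$ satisfies $|\check\psi(x)|\leq C\exp(-c|x|^{1/2})$. The positive constants $C$ and $c$ may change from line to line.

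\section{Decomposition Spaces}\label{Sec:2}
We work with coverings by parallelepipeds, in the spirit of \cite{BN}. Fix $\kappa>0$ and put $P:=(0,1)^d$ and $Q:=(-\kappa,1+\kappa)^d$.

\begin{Def}[Structured covering]
A countable family of invertible affine maps $T_m\xi=A_m\xi+b_m$ defines a \emph{structured covering} if
\begin{enumerate}
\item the sets $T_mP$ cover $\R^d$;
\item each set $\widetilde m:=\{i:T_iQ\cap T_mQ\neq\emptyset\}$ has at most $n_0$ elements;
\item the matrices $B_{i,m}:=A_i^{-1}A_m$, $i\in\widetilde m$, are uniformly bounded.
\end{enumerate}
A positive sequence $\{w_m\}$ is a \emph{moderate weight} if $w_i\leq Cw_m$ for $i\in\widetilde m$.
\end{Def}

The transition maps $S_{i,m}:=T_i^{-1}T_m$, $i\in\widetilde m$, belong to a compact set $\cK$ of invertible affine maps. Define unitary operators $U_m$ by $\widehat{U_mf}:=|A_m|^{1/2}\hat f\circ T_m$. Then
\begin{equation}\label{eq:trans}
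|U_mf(x)|=|B_{i,m}|^{-1/2}\,|U_if(B_{i,m}^{-\top}x)|.
\end{equation}
Choose $\theta\in\cG$ with $0\leq\theta\leq1$, $\supp\theta\subset Q$ and $\theta=1$ near $\overline P$. We set $\Delta_m:=\theta(D)U_m$.

\begin{Def}[Decomposition space]
Given a moderate weight and $0<p\leq\infty$, the space $X^p$ consists of all $f$ such that
\begin{equation*}
\|f\|_{X^p}:=\big\|\{w_m\|\Delta_mf\|_{L^p}\}_m\big\|_{\ell^p}<\infty.
\end{equation*}
\end{Def}

\begin{Rem}
Here $\hat f$ may be any distribution on $\R^d$, which makes $X^p$ complete \cite{Voigt}. In the usual notation, $X^p=D(\mathcal Q,L^p,\ell^p_{w'})$ with $\mathcal Q=\{T_mQ\}$ and $w'_m=w_m|A_m|^{1/p-1/2}$. This is the dependence on $p$ under which \eqref{eq:J} holds when the $|A_m|$ are unbounded. If $w_m=1$, then $X^2=L^2(\R^d)$. Uniform coverings give modulation spaces and dyadic coverings give Besov spaces.
\end{Rem}

For $u$ with spectrum in a fixed compact set we have \cite[Chapter 1]{Triebel}
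\begin{equation}\label{eq:band}
\|u\|_\infty+\|\nabla u\|_\infty+\|\{u(n)\}_{n\in\Z^d}\|_{\ell^p}+\|\psi(D)u\|_p\leq C\|u\|_p,
\end{equation}
uniformly for $\psi$ in a bounded subset of $C_c^\infty$. In particular, $X^p\hookrightarrow X^\infty$.

\section{Nonstationary Gabor Frames}\label{Sec:3}
From now on a structured covering is fixed. It is convenient to describe each window by the function obtained when its Fourier transform is rescaled to the unit cube.

\begin{Def}[Painless system]
Let $g=\{g_m\}$ be smooth functions on $\R^d$, called \emph{profiles}, with $\supp g_m\subset\overline P$ and $\|g\|_{C^r}:=\sup_m\|g_m\|_{C^r}<\infty$ for all $r\in\N$. The \emph{painless system} $\cD(g)=\{h_{m,n}\}$ is defined by
\begin{equation*}
U_mh_{m,n}=\check g_m(\cdot-n),\qquad n\in\Z^d.
\end{equation*}
It is a \emph{painless NSGF} if $\Phi:=\sum_m|g_m\circ T_m^{-1}|^2$ is bounded away from zero.
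\end{Def}

Up to a unimodular factor, $h_{m,n}$ is the translate of $h_{m,0}$ by $A_m^{-\top}n$. The frames of \cite[Definition 3.1]{ON} are of this form, with $A_m=a_m^{-1}I$. The frame operator is $\Phi(D)$, so the canonical dual atoms are $\tilde h_{m,n}=\Phi^{-1}(D)h_{m,n}$. For any dictionary $\cD$, we denote by $\Sigma_N(\cD)$ the set of linear combinations of at most $N$ of its elements. The next result is proved for coverings by cubes in \cite[Theorems 5.1 and 6.1]{ON}.

\begin{Pro}\label{Pro:frame}
Let $\cD(g)$ be a painless NSGF and $0<p<\infty$. The maps $f\mapsto\{w_m\langle f,h_{m,n}\rangle\}$ and $\{c_{m,n}\}\mapsto\sum w_m^{-1}c_{m,n}\tilde h_{m,n}$ are bounded from $X^p$ to $\ell^p$ and from $\ell^p$ to $X^p$, and their composition is the identity on $X^p$. Moreover, $\Phi^s(D)$ is an isomorphism of $X^p$ for all $s\in\R$ and $0<p\leq\infty$.
\end{Pro}
\begin{proof}
The functions $\Phi^s\circ T_m$ have uniformly bounded derivatives of each order on $Q$, so the last claim follows from \eqref{eq:band}. So does the first, because $\langle f,h_{m,n}\rangle=(\overline{g_m}(D)\Delta_mf)(n)$. The function $\Delta_m\tilde h_{i,n}$ vanishes unless $i\in\widetilde m$, and then it decays rapidly away from $B_{i,m}^\top n$, uniformly in all indices. This gives the second bound. Expansion in Fourier series on each $T_mP$ gives $\sum\langle f,h_{m,n}\rangle h_{m,n}=\Phi(D)f$.
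\end{proof}

Many systems have only finitely many different profiles, and we want to preserve this feature.

\begin{Def}[Colouring]\label{Def:col}
A \emph{colouring} is a map $\chi$ from the indices $m$ to a finite set for which there is $\kappa'>0$ such that $|T_i^{-1}\xi-T_{i'}^{-1}\xi|\geq\kappa'$ whenever $\xi\in T_i\overline P$, $i\neq i'$ and $\chi(i)=\chi(i')$.
\end{Def}

\begin{Exa}
The inequality holds with $\kappa'=\kappa$ when $i'\notin\widetilde i$. Hence every structured covering has a colouring: with $n_0$ colours we can give different colours to any two neighbours. For a Gabor system, $T_m\xi=A\xi+Bm$ with $m\in\Z^d$ and $B$ invertible, and one colour is enough.
\end{Exa}

\section{Construction of the Windows}\label{Sec:4}
Each new profile will be a product of two factors. The first is explicit and controls cancellation among the translates of one window. The second is random and controls cancellation between different windows. Both are analysed on the scales
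\begin{equation*}
M_k:=2^{k^3},\qquad L_k:=M_{k+1}/M_k=2^{3k^2+3k+1},\qquad t_k:=(k!)^2.
\end{equation*}
For fixed $C\in\N$ and $c>0$, and for all large $k$,
\begin{equation}\label{eq:scales}
M_{k+C}^C\leq e^{ct_k},\qquad t_{k+C}\leq L_k^c,\qquad L_k^C\leq M_k^c,\qquad L_{k+1}\leq L_k^2.
\end{equation}
These relations, and $t_{k+1}=(k+1)^2t_k$, will be used without further comment.

\subsection{The boundary factor}
Choose $\psi\in\cG$ on $\R$ with $0\leq\psi\leq1$, $\psi=1$ on $[\frac14,\frac12]$ and $\supp\psi\subset[\frac18,\frac34]$. With $W_j:=2^{j^{2/3}}$, let
\begin{equation}\label{eq:phi}
\varphi_1(\xi):=\sum_{j\geq0}e^{-W_j}\big[\psi(2^j\xi)+\psi(2^j(1-\xi))\big],\qquad\varphi(\xi):=\prod_{i=1}^d\varphi_1(\xi_i).
\end{equation}
Then $\varphi$ is smooth, positive on $P$ and zero elsewhere. Splitting the sum at $2^j=|x|^{1/2}$, we find
\begin{equation}\label{eq:phidecay}
|\check\varphi(x)|\leq C\exp(-2^{l^2/2})\qquad\text{for }|x|\geq M_l.
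\end{equation}
A combination of few translates of $\check\varphi$ lives on a small set, to very high relative accuracy. We prove this in Appendix \ref{App}.

\begin{Lem}\label{Lem:single}
Let $K\in\N$ be large and let $u=\sum_{n\in\Lambda}c_n\check\varphi(\cdot-n)$, where $\Lambda\subset\Z^d$ and $\#\Lambda\leq M_K^{1/2}$. Then there is a union $E$ of at most $L_K^{4d}\#\Lambda$ unit cubes such that
\begin{equation*}
|u|\leq e^{-t_{K+3}}\|u\|_\infty\ \text{ outside }E,\qquad\text{and}\qquad\sum_n|c_n|\leq\exp(2^{2K^2})\|u\|_\infty.
\end{equation*}
\end{Lem}

\subsection{The random factor}\label{Sec:random}
Let profiles $g$, a colouring $\chi$, $r\in\N$ and $\varepsilon>0$ be given. The set $\{g_m\}$ is precompact in $C^r$. Each $g_m$ is a $C^r$-limit of functions in $C_c^\infty(P)$, as one sees by contracting it towards the centre of $P$. Dividing by $\varphi$ and mollifying, we see that it is also a limit of functions $\varphi v$ with $v\in\cG$. After splitting each colour into finitely many new ones, we can therefore choose $v_\iota\in\cG$, one for each colour $\iota$, such that $\|g_m-\varphi v_{\chi(m)}\|_{C^r}\leq\varepsilon/2$ for all $m$. No splitting is needed if $g_m$ depends only on $\chi(m)$.

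Take $\omega\in\cG$ with $\supp\omega\subset[-1,1]^d$ and $\sum_{\nu\in\Z^d}\omega(\cdot-\nu)=1$. Let $\gamma_{k,\iota,\nu}$ be independent random variables, uniformly distributed on the complex unit disc, and define
\begin{equation}\label{eq:window}
G_{k,\iota}(\xi):=\sum_{|\nu|\leq2M_k}\gamma_{k,\iota,\nu}\,\omega(M_k\xi-\nu),\quad R_\iota:=v_\iota+\sum_{k\geq k_0}e^{-t_k}G_{k,\iota},\quad g'_m:=\varphi R_{\chi(m)}.
\end{equation}
Since $\|G_{k,\iota}\|_{C^j}\leq C_jM_k^j$, the $g_m'$ are the profiles of a painless system. We fix $k_0$ so large that $\|g-g'\|_{C^r}<\varepsilon$ for all values of the random variables.

Let $R^k_\iota$ denote the series for $R_\iota$ truncated after level $k$. For $S,S'\in\cK$, and again for all values of the random variables,
\begin{gather}
|\mathcal F^{-1}(G_{k,\iota}\circ S)(x)|+|\mathcal F^{-1}(R^k_\iota\circ S)(x)|\leq C\exp(-c|x/M_k|^{1/2}),\label{eq:ker}\\
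|\mathcal F^{-1}(R^k_\iota\circ S-R^k_\iota\circ S')(x)|\leq CM_k\|S-S'\|.\label{eq:lip}
\end{gather}
The first bound follows by summing $O(M_k^d)$ terms of modulus $M_k^{-d}|\check\omega(x/M_k)|$, and the second from the mean value theorem. Thus level $k$ adds to each window a random tail of length about $M_k$ and height about $e^{-t_k}$. In the next section we show that such a tail cannot be cancelled by functions living on a set much smaller than itself.

\section{A Lower Bound for Sparse Configurations}\label{Sec:5}
The following definition models a sum of few atoms, seen in one frequency band and near one point in time.

\begin{Def}[Configuration]\label{Def:conf}
A \emph{$k$-configuration} is a list of at most $n_0$ triples $(\iota_i,S_i,u_i)$, where $\iota_i$ is a colour, $S_i\in\cK$ and $u_i\in\mathcal S(\R^d)$, such that the following hold with $V:=\max_i|u_i|$.
\begin{enumerate}
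\item The spectrum of $u_i$ lies in $S_i^{-1}\overline P$. If $i\neq i'$ and $\iota_i=\iota_{i'}$, then $|S_i\xi-S_{i'}\xi|\geq\kappa'$ for $\xi\in S_i^{-1}\overline P$.
\item $V(0)\geq1$, and $V(x)\leq\exp(t_k+|x/M_{k+1}|^{1/2})$ for all $x$.
\item The set $\{x\in B(0,M_{k+1}):V(x)>e^{-t_{k+1}}\}$ has measure at most $M_k^dL_k^{-3}$.
\end{enumerate}
\end{Def}

We need one result from compressed sensing, due to Rudelson \& Vershynin \cite{RV1}; see \cite[Theorem 12.31]{FR} for the present generality. Given $n\geq2$ characters of a torus and $s\in\N$, there are $O(s\log^4n)$ points such that the mean of $|\Psi|^2$ over these points is at least $\frac12\|\Psi\|_2^2$, for every combination $\Psi$ of at most $s$ of the characters. Here the torus has measure one and the implied constant is absolute. In particular, the set $Y$ of these points and all its translates satisfy
\begin{equation}\label{eq:RV}
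\|\Psi\|_\infty\leq(2n)^{1/2}\max_Y|\Psi|.
\end{equation}

\begin{Pro}\label{Pro:key}
Almost surely, for all large $k$, every $k$-configuration satisfies
\begin{equation*}
\max_{B(0,M_{k+1})}|F|\geq e^{-t_{k+1}/4},\qquad\text{where }F:=\sum_i(R^k_{\iota_i}\circ S_i)(D)u_i.
\end{equation*}
\end{Pro}

The proof balances covering numbers against small ball probabilities, as in the study of random matrices \cite{RV2}. The obstacle here is translation invariance: a configuration with a small spectrum sees only a few of the random variables. We shall show that there are correspondingly few such configurations.

\begin{proof}
Fix a large $k$ and write
\begin{equation*}
M=M_k,\quad L=L_k,\quad Z=M_{k+1},\quad t=t_k,\quad\varrho=L^{1/2}M,\quad\eta_j=e^{-5jt}.
\end{equation*}
Constants do not depend on $k$ or on the configuration. A quantity is called \emph{negligible} if it is $O(e^{-t_{k+2}})$. Suppose that a kernel bounded by $Z^C\exp(-c|y/M|^{1/2})$ is convolved with a function bounded by $Z^C\exp(t+|x/Z|^{1/2})$. Then the result obeys a bound of the latter form. Furthermore, on $B(0,Z)$ the contribution from $|y|\geq\varrho/4$ is negligible, since $(\varrho/M)^{1/2}=L^{1/4}$. We refer to this fact as \emph{locality}.

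\emph{Step 1: Types.} Split $u_i=\sum_{|\nu|\leq2M}u_{i,\nu}$, where $\hat u_{i,\nu}(\xi):=\omega(MS_i\xi-\nu)\hat u_i(\xi)$. Call the pair $(i,\nu)$ \emph{$j$-active} if $\max_{B(0,j\varrho)}|u_{i,\nu}|\geq\eta_j$, and let $s_j$ be the number of $j$-active pairs. The sequence $s_j$ is non-decreasing, $s_1\geq1$ because $V(0)\geq1$, and $s_j\leq CM^d<L^{dk}$. Hence there is a first $j\in\{1,\dots,dk\}$ with $s_{j+1}\leq Ls_j$. We call $(j,s):=(j,s_j)$ the \emph{type} of the configuration. Note that $(j+1)\varrho\leq Z/2$, and that $\eta:=\eta_{j+1}\geq e^{-t_{k+1}/4}$.

\emph{Step 2: Covering.} We claim that a type $(j,s)$ can occur only if $s\geq L$. We also claim that the configurations of this type fall into at most $\exp(Ckts/L)$ classes, not depending on the random variables, such that any two in the same class satisfy
\begin{equation}\label{eq:class}
|F-F'|\leq\eta_je^{-2t}\qquad\text{on }B(0,(j+\tfrac14)\varrho).
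\end{equation}

Fix $\vartheta\in\cG$ equal to $1$ on a large cube around the origin. Let $\zeta$ be the result of applying $\vartheta(MD)$ to the indicator function of $B(0,(j+\frac34)\varrho)$. Then $|\zeta|\leq C$, the spectrum of $\zeta$ lies in $B(0,C/M)$, and $\zeta u_i-u_i$ is negligible on $B(0,(j+\frac12)\varrho)$. For $|x|\geq(j+1)\varrho$ we have
\begin{equation*}
|\zeta(x)|\leq C\exp\big(-c|x|^{1/2}((j+1)M)^{-1/2}\big).
\end{equation*}
Consequently, $\zeta u_{i,\nu}$ is negligible there, and on $B(0,Z)$ it differs negligibly from its periodization over $2Z\Z^d$.

Let $\Psi_i$ be the sum of these periodizations over all $\nu$ for which $(i,\nu)$ is $(j+1)$-active. Then
\begin{equation}\label{eq:Psi}
|\Psi_i-\zeta u_i|\leq CM^d\eta\qquad\text{on }B(0,Z).
\end{equation}
By Poisson summation, $\Psi_i$ is a trigonometric polynomial with frequencies in the fixed set $(2Z)^{-1}\Z^d\cap B(0,C)$. Each active pair contributes at most $CL^d$ frequencies, so $\Psi_i$ has at most $CL^{d+1}s$ terms. By \eqref{eq:RV}, there is a set $Y$ in the torus $\R^d/2Z\Z^d$, depending only on $k$ and $s$, with
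\begin{equation}\label{eq:Y}
\#Y\leq CL^{d+1}s\log^4Z,\qquad\|\Psi\|_\infty\leq CZ^{d/2}\max_{x+Y}|\Psi|,
\end{equation}
for all $x$, whenever $\Psi$ is such a polynomial or a difference of two of them.

By \eqref{eq:Psi} and Definition \ref{Def:conf}, we have $|\Psi_i|\leq Ce^t$ everywhere, and $|\Psi_i|\leq CM^d\eta$ outside a set of relative measure at most $L^{-d-3}$ in the torus. Averaging over translations, we find $x_i$ such that this set contains at most $L^{-d-3}\#Y\leq s/L$ points of $x_i+Y$. Since $|\nabla\Psi_i|\leq Ce^t$, we may round $x_i$ to a fixed grid of mesh $\eta e^{-t}$ and still have
\begin{equation*}
|\Psi_i|\leq CM^d\eta\quad\text{on }x_i+Y,\text{ apart from at most }s/L\text{ exceptional points.}
\end{equation*}
If $s<L$, there are no exceptional points. Then \eqref{eq:Y} gives $\|\Psi_i\|_\infty\leq Z^C\eta$ for all $i$, which contradicts $V(0)\geq1$. Thus $s\geq L$.

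Now record the length of the list, the colours, the points $x_i$ and the exceptional points. Record also, to accuracy $\eta$, the maps $S_i$ and the values of $\Psi_i$ at the exceptional points. These are at most $Cs/L$ items, each with at most $e^{Ckt}$ possible values, so there are at most $\exp(Ckts/L)$ records. Observe that the frequencies of $\Psi_i$ are not recorded.

If two configurations have the same record, then $|\Psi_i-\Psi_i'|\leq CM^d\eta$ on $x_i+Y$. By \eqref{eq:Y} and \eqref{eq:Psi}, $|u_i-u_i'|\leq Z^C\eta$ on $B(0,(j+\frac12)\varrho)$. Locality, \eqref{eq:ker} and \eqref{eq:lip} now give $|F-F'|\leq Z^Ce^t\eta$ on $B(0,(j+\frac14)\varrho)$. Since $\eta=\eta_je^{-5t}$, this proves \eqref{eq:class}.

\emph{Step 3: Small ball probability.} We claim that a fixed configuration of type $(j,s)$ satisfies
\begin{equation}\label{eq:small}
\mathbb P\big(|F|\leq2\eta_je^{-2t}\text{ on }B(0,(j+\tfrac14)\varrho)\big)\leq e^{-cst}.
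\end{equation}
For a pair $a=(i,\nu)$, put $\gamma_a:=\gamma_{k,\iota_i,\nu}$. Then $F=F_0+e^{-t}\sum_a\gamma_au_a$, where $F_0$ does not depend on the variables of level $k$. For each $j$-active $a$, choose a point $\xi_a$ in the spectrum of $u_a$ and a point $y_a\in B(0,j\varrho)$ with $|u_a(y_a)|\geq\eta_j$. Define
\begin{equation*}
\ell_a:=\big[\vartheta(M(D-\xi_a))F\big](y_a).
\end{equation*}
The multiplier used here equals $1$ on the spectrum of $u_a$. It is supported in $B(\xi_a,C/M)$, so it annihilates all but a bounded number of the $u_{a'}$. It also annihilates each $u_{a'}$, $a'\neq a$, which carries the same variable as $u_a$. Indeed, such a pair has the form $(i',\nu)$ with $\iota_{i'}=\iota_i$. If it were not annihilated, both $S_i\xi_a$ and $S_{i'}\xi_a$ would lie within $C/M$ of $\nu/M$, contrary to Definition \ref{Def:conf}(1). Hence
\begin{equation*}
\ell_a=e^{-t}u_a(y_a)\gamma_a+\text{terms not involving }\gamma_a.
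\end{equation*}

Join two $j$-active pairs $a\neq a'$ by an edge if $\ell_a$ involves $\gamma_{a'}$ or $\ell_{a'}$ involves $\gamma_a$. Each variable belongs to at most $n_0$ pairs, so this graph has $s$ vertices and at most $Cs$ edges. It therefore has an independent set $\mathcal A$ with $\#\mathcal A\geq cs$. Condition on all variables except the $\gamma_a$, $a\in\mathcal A$. Then the $\ell_a$, $a\in\mathcal A$, are independent, and each is uniformly distributed on a disc of radius at least $\eta_je^{-t}$. On the event in \eqref{eq:small}, locality gives $|\ell_a|\leq C\eta_je^{-2t}$ for all $a\in\mathcal A$. This has probability at most $(Ce^{-t})^{2\#\mathcal A}$, and \eqref{eq:small} follows.

\emph{Step 4: Conclusion.} Choose one configuration from each class. The probability that one of them belongs to its event \eqref{eq:small} is at most
\begin{equation*}
\sum_{j\leq dk}\sum_{s\geq L}\exp(Ckts/L-cst)\leq e^{-t}.
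\end{equation*}
If none does, then \eqref{eq:class} shows that every configuration has $\max_{B(0,Z)}|F|\geq\eta_je^{-2t}\geq e^{-t_{k+1}/4}$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Bernstein Inequalities in Decomposition Spaces}\label{Sec:6}
We now combine Lemma \ref{Lem:single} with Proposition \ref{Pro:key}. The proposition is used first on the largest relevant scale, to obtain a global bound. It is then used on successively smaller scales, to show that strong cancellation occurs only where the atoms are dense.

\begin{The}\label{The:Main}
Let $\cD(g)$ be a painless system, $r\in\N$ and $\varepsilon>0$. There is a painless system $\cD(g')$ over the same covering, with $\|g-g'\|_{C^r}<\varepsilon$, which has the following property. For every moderate weight and all $0<\tau<p\leq\infty$, there is a constant $C$ such that
\begin{equation}\label{eq:thm}
\|f\|_{X^\tau}\leq C\Big(Ne^{C_0(\log N)^{2/3}}\Big)^{1/\tau-1/p}\|f\|_{X^p},\qquad f\in\Sigma_N(\cD(g')),\ N\in\N.
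\end{equation}
The constant $C_0$ depends only on $d$. If $g_m$ depends only on $\chi(m)$ for some colouring $\chi$, then $g'_m$ can be chosen to depend only on $\chi(m)$.
\end{The}
\begin{proof}
Let $g'$ be given by \eqref{eq:window}, for any outcome for which the conclusion of Proposition \ref{Pro:key} holds. Since the sets $\Sigma_N$ increase, we may assume that $N$ is large. Let $K$ be the least integer with $M_K\geq N^2$.

\emph{Step 1: Reduction to single bands.} Let $f\neq0$ be a combination of the atoms with indices $(m,n)$, $n\in\Lambda_m$, and coefficients $c_{m,n}$, where $\sum_m\#\Lambda_m\leq N$. Put $N_m:=\sum_{i\in\widetilde m}\#\Lambda_i$, so that $\sum_mN_m\leq n_0N$. Define $f_i$ by $U_if_i=\sum_{n\in\Lambda_i}c_{i,n}\check\varphi(\cdot-n)$, and set
\begin{equation*}
u_{m,i}:=w_m\Delta_mf_i,\qquad V_m:=\max_{i\in\widetilde m}|u_{m,i}|,\qquad\lambda:=\max_m\|V_m\|_\infty.
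\end{equation*}
Then
\begin{equation}\label{eq:Fm}
F_m:=w_m\Delta_mf=\sum_{i\in\widetilde m}(R_{\chi(i)}\circ S_{i,m})(D)u_{m,i}.
\end{equation}
By Definition \ref{Def:col}, the triples $(\chi(i),S_{i,m},u_{m,i})$, $i\in\widetilde m$, satisfy Definition \ref{Def:conf}(1). Let $F_m^k$ and $H_{m,l}$ denote the right side of \eqref{eq:Fm} with $R$ replaced by $R^k$ and by $G_l$, respectively. Then
\begin{equation}\label{eq:split}
F_m=F^k_m+\sum_{l>k}e^{-t_l}H_{m,l},\qquad|H_{m,l}|\leq CM_l^d\lambda.
\end{equation}

Apply Lemma \ref{Lem:single} to $w_iU_if_i=u_{i,i}$, which is bounded by $\lambda$. This gives
\begin{equation}\label{eq:coef}
w_i\sum_n|c_{i,n}|\leq\exp(2^{2K^2})\lambda,
\end{equation}
and a set outside which $|u_{i,i}|\leq e^{-t_{K+3}}\lambda$. Transport these sets to the band $m$ by \eqref{eq:trans}, enlarge them by $L_K$ to allow for the convolution with $\check\theta$, and cover the result by unit cubes. We obtain a union $E_m$ of unit cubes with
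\begin{equation}\label{eq:Em}
|E_m|\leq L_K^{6d}N_m,\qquad V_m\leq Ce^{-t_{K+3}}\lambda\ \text{ outside }E_m.
\end{equation}

\emph{Step 2: A global bound.} Choose $m$ and $y$ with $V_m(y)=\lambda$. Since $|E_m|\leq L_K^{6d}M_K^{1/2}\leq M_K^dL_K^{-3}$, the functions $u_{m,i}(y+\cdot)/\lambda$ define a $K$-configuration. Proposition \ref{Pro:key} and \eqref{eq:split} give
\begin{equation*}
\|F_m\|_\infty\geq\big(e^{-t_{K+1}/4}-e^{-t_{K+1}/2}\big)\lambda\geq e^{-t_{K+1}/2}\lambda.
\end{equation*}
We normalize $f$ so that $\|f\|_{X^\infty}=1$. Then, for all $m$,
\begin{equation}\label{eq:global}
|F_m|\leq1,\qquad V_m\leq\lambda\leq e^{t_{K+1}/2},\qquad V_m\leq e^{-t_{K+2}}\ \text{ outside }E_m.
\end{equation}

\emph{Step 3: Descent through the scales.} Fix $m$ and drop it from $F_m$, $F_m^k$, $H_{m,l}$, $V_m$ and $E_m$. Let
\begin{equation*}
\Omega_m:=\big\{x:|E\cap B(x,\varrho)|>L_K^{-7d}\varrho^d\text{ for some }\varrho>0\big\}.
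\end{equation*}
The Hardy--Littlewood maximal theorem gives $|\Omega_m|\leq CL_K^{13d}N_m$. Fix $x\notin\Omega_m$ and put $l_0:=\lceil K^{1/2}\rceil$. We claim that
\begin{equation}\label{eq:claim}
V\leq e^{t_l/2}\quad\text{on }B(x,M_{l+1}),\qquad l\geq l_0.
\end{equation}

We shall use the following consequence of \eqref{eq:ker}. Let $q\geq l_0$ and $\beta\geq1$. If $V\leq\beta$ on $B(z,M_{q+1}/4)$, and $V\leq e^{t_{q'}/2}$ on $B(z,M_{q'+1}/4)$ for all $q'>q$, then
\begin{equation}\label{eq:H}
|H_q(z)|\leq CM_q^d\beta.
\end{equation}
Indeed, for $|y|\geq M_{q'}/4$ the exponent $c|y/M_q|^{1/2}$ in \eqref{eq:ker} is at least $cL_{q'-1}^{1/2}/2\geq t_{q'}$, so half of it absorbs the growth of $V$.

By \eqref{eq:global}, the claim holds for $l>K$. Suppose that it fails, and let $l\in[l_0,K]$ be the largest index for which it does. Put $k:=l-1$ and start from a point $y\in B(x,M_{l+1})$ with $V(y)>e^{t_l/2}$. As long as there is $y'\in B(y,2M_{l+1})$ with $V(y')>e^{t_k}V(y)$, replace $y$ by $y'$. During the first $(l+1)^4$ moves we stay in $B(x,M_{l+2}/4)$, where $V\leq e^{t_{l+1}/2}$. Since $t_{l+1}\leq(l+1)^4t_k$, the process stops before then. At the final point we have $V(y)>e^{t_l/2}$ and
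\begin{equation}\label{eq:stuck}
V\leq e^{t_k}V(y)\ \text{ on }B(y,2M_{l+1}),\qquad V\leq e^{t_q/2}\ \text{ on }B(y,M_{q+1}/2),\quad q>l.
\end{equation}

The functions $u_{m,i}(y+\cdot)/V(y)$ define a $k$-configuration. Condition (2) follows from \eqref{eq:stuck}, because $|z/M_l|^{1/2}\geq t_q$ when $|z|\geq M_q/2$ and $q>l$. Condition (3) follows from \eqref{eq:global} and
\begin{equation*}
|E\cap B(x,M_{l+2})|\leq L_K^{-7d}(L_{l+1}L_lL_k)^dM_k^d\leq M_k^dL_k^{-3}.
\end{equation*}
Proposition \ref{Pro:key} provides $z\in B(y,M_l)$ with $|F^k(z)|\geq e^{-t_l/4}V(y)$. By \eqref{eq:H} and \eqref{eq:stuck},
\begin{equation*}
|H_l(z)|\leq CM_l^de^{t_k}V(y),\qquad|H_q(z)|\leq CM_q^de^{t_q/2},\quad q>l.
\end{equation*}
Inserting these bounds in \eqref{eq:split}, we get
\begin{equation*}
|F(z)|\geq\big(e^{-t_l/4}-e^{-t_l/2}\big)V(y)-1>1.
\end{equation*}
This contradicts \eqref{eq:global} and proves \eqref{eq:claim}.

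From \eqref{eq:claim} and \eqref{eq:H} we obtain $|H_l(x)|\leq CM_l^de^{t_l/2}$ for $l\geq l_0$. To handle the lower levels, note that $B(x,L_K^2)$ does not meet $E$, since $E$ is a union of unit cubes and $x\notin\Omega_m$. As $M_{l_0}\leq L_K$, the bounds \eqref{eq:ker} and \eqref{eq:global} give
\begin{equation*}
|F^{l_0-1}(x)|\leq CL_K^d\big(e^{-t_{K+2}}+\lambda\exp(-cL_K^{1/2})\big)\leq e^{-t_K}.
\end{equation*}
Altogether,
\begin{equation}\label{eq:near}
|F(x)|\leq e^{-t_{l_0}/4}\leq e^{-K^4},\qquad x\notin\Omega_m.
\end{equation}

\emph{Step 4: Far from the atoms.} Let $\Xi:=\{B_{i,m}^\top n:i\in\widetilde m,\ n\in\Lambda_i\}$, a set of at most $N_m$ points. The function $F^{l-1}$ is a combination of translates by points of $\Xi$ of the kernels $\mathcal F^{-1}[\theta\cdot(\varphi R^{l-1}_{\chi(i)})\circ S_{i,m}]$, with coefficients bounded by $Cw_i|c_{i,n}|$. Each kernel is a convolution of three factors. By \eqref{eq:phidecay} and \eqref{eq:ker}, it is bounded by $CM_l^d\exp(-2^{l^2/2})$ at points of norm at least $M_{l+1}$. If $l\geq3K$ and $\dist(x,\Xi)\geq M_{l+1}$, then \eqref{eq:coef} gives $|F^{l-1}(x)|\leq e^{-t_l}$, and hence $|F(x)|\leq e^{-t_l/2}$ by \eqref{eq:split}. Together with \eqref{eq:near}, this yields
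\begin{equation*}
\int_{\R^d\setminus\Omega_m}|F_m|^\tau\leq CN_m\Big(M_{3K+1}^de^{-\tau K^4}+\sum_{l\geq3K}M_{l+2}^de^{-\tau t_l/2}\Big)\leq\frac{N_m}N.
\end{equation*}

Finally, we sum over $m$ and apply H\"older's inequality on the disjoint union of the sets $\Omega_m$, which has measure at most $CL_K^{13d}N$. The result is
\begin{equation*}
\|f\|_{X^\tau}^\tau\leq\big(CL_K^{13d}N\big)^{1-\tau/p}\|f\|_{X^p}^\tau+n_0.
\end{equation*}
Since $1=\|f\|_{X^\infty}\leq C\|f\|_{X^p}$ and $K\leq(2\log_2N)^{1/3}+1$, this is \eqref{eq:thm}.
\end{proof}

\begin{Rem}\label{Rem:dual}
If $\cD(g)$ is a frame and $\varepsilon$ is small, then $\cD(g')$ is a frame with almost the same bounds. By Proposition \ref{Pro:frame}, any Bernstein inequality holds simultaneously for a painless frame, its canonical dual and its canonical tight frame. In particular, Theorem \ref{The:Main} applies to the dual dictionary, which is the one considered in \cite{ON}, and it produces Parseval frames.
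\end{Rem}

\begin{Rem}
The power of $N$ in \eqref{eq:thm} cannot be lowered, as a sum of $N$ widely separated translates of one window shows. The constants are very large, and we make no claim about practical values of $N$.
\end{Rem}

\section{Failure of the Endpoint Inequality}\label{Sec:7}
If the time step of a window is smaller than the painless condition requires, then its profile vanishes on a slab of $P$. In this section we show that this alone rules out \eqref{eq:B}. Only translates along one line are used. Nielsen \cite{N26} likewise used collinear translates, with coalescing centres, to disprove Bernstein inequalities for Gaussian and rational kernels in Besov spaces.

Write $z=e^{-2\pi i\xi_1}$, so that multiplication of $\hat u$ by $z$ translates $u$ by $e_1$. Throughout the section, $0<\tau<p\leq\infty$ and $\alpha=1/\tau-1/p$.

\begin{Lem}\label{Lem:spread}
Let $|z_0|=1$ and $0<\delta<1$. Let $\mathcal E$ be an $n$-dimensional space of Schwartz functions with spectra in $\overline P$ such that
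\begin{equation*}
\|\hat u\|_{L^2(|z-z_0|>\delta)}\leq\delta\|u\|_\infty,\qquad u\in\mathcal E.
\end{equation*}
Then some non-zero $u\in\mathcal E$ satisfies $\|u\|_\tau\geq c(n/\delta)^\alpha\|u\|_p$, with $c=c(d,\tau,p)$.
\end{Lem}
\begin{proof}
Cut off $z-z_0$ smoothly at scale $\delta$, leaving it unchanged for $|z-z_0|\leq\delta$. The Fourier coefficients of the resulting function on the circle have $\ell^1$-norm $O(\delta)$, and the remainder is controlled by the hypothesis. Hence $\|u(\cdot-e_1)-z_0u\|_\infty\leq C_1\delta\|u\|_\infty$ on $\mathcal E$.

Put $q:=\lceil1/(8C_1\delta)\rceil$ and let $q_0$ be a large integer depending on $d$. The translates of $\bigcup_{0\leq l<q}(le_1+[0,1/q_0)^d)$ by the points of $\Gamma:=\{x\in q_0^{-1}\Z^d:\lfloor x_1\rfloor\in q\Z\}$ tile $\R^d$, and each has measure at least $c/\delta$. By the preceding estimate and \eqref{eq:band}, $|u|$ differs from $|u(x)|$ by at most $\|u\|_\infty/4$ on the tile attached to $x\in\Gamma$.

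Let $u$ be an extreme point of the compact convex set $\{u\in\mathcal E:\max_\Gamma|u|\leq1\}$. Then $|u|=1$ at $n$ or more points of $\Gamma$. Otherwise a non-zero $v\in\mathcal E$ would vanish at all such points, and small perturbations $u\pm\epsilon v$ would stay in the set. It follows that $\|u\|_\infty\leq4/3$ and that $|u|\geq2/3$ on $n$ tiles. Thus $I:=\|u\|_\tau^\tau\geq cn/\delta$, while $\|u\|_p\leq CI^{1/p}$.
\end{proof}

The next proof uses paraorthogonal polynomials \cite{Simon} and basic logarithmic potential theory \cite{Ransford}.

\begin{The}\label{The:Neg}
Suppose that some non-zero profile $g_m$ vanishes on $\{\xi:\xi_1\in J\}$ for a non-empty open interval $J\subset(0,1)$. Then \eqref{eq:B} fails for $\cD(g)$, for every moderate weight and all $0<\tau<p\leq\infty$.
\end{The}
\begin{proof}
We use only the atoms $h_{m,ne_1}$, $0\leq n<N$. On their span, $\|f\|_{X^p}$ is equivalent to $\|U_mf\|_p$, uniformly in $N$, and similarly for $\tau$. The function $u=U_mf$ has the form $\hat u=\Psi(z)g_m$, where $\Psi$ lies in the space $\Pi_N$ of polynomials of degree less than $N$. Let $\mu$ be the image of $|g_m|^2d\xi$ on the unit circle $\T$, so that $\|u\|_2=\|\Psi\|_{L^2(\mu)}$. This measure has a continuous density, and its support $E$ is a proper subset of $\T$.

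The density is bounded below on some arc. By the Bernstein--Walsh inequality, the coefficients of $\Psi$ are therefore at most $e^{CN}\|u\|_2$. Since $\check g_m$ decays rapidly, for each $\epsilon>0$ and large $N$ at least half of the $L^2$-mass of $u$ lies in $B(0,e^{\epsilon N})$. Thus, uniformly in $\Psi\in\Pi_N$,
\begin{equation}\label{eq:2inf}
\|u\|_2\leq e^{o(N)}\|u\|_\infty.
\end{equation}

Multiplication by $z$ is an isometry from $\Pi_{N-1}$ into $\Pi_N\subset L^2(\mu)$. Extend it to a unitary operator $\mathcal U$ on $\Pi_N$. As $\mathcal U^j1=z^j$ for $j<N$, the characteristic polynomial of $\mathcal U$ is $\Theta_N=z\Psi-\mathcal U\Psi$, for any monic $\Psi$ of degree $N-1$. Taking for $\Psi$ the Chebyshev polynomial of $E$, we get
\begin{equation}\label{eq:cap}
\limsup_{N\to\infty}\|\Theta_N\|_{L^2(\mu)}^{1/N}\leq\capa E.
\end{equation}
Pass to a subsequence along which the normalized counting measures of the zeros of $\Theta_N$ converge weakly to a probability measure $\nu$ on $\T$. We claim that $\nu$ does not have a bounded density.

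Suppose that it does. Then $\phi_\nu(z):=\int\log|z-\zeta|\,d\nu(\zeta)$ has modulus of continuity $O(t\log(1/t))$. Along the subsequence, $N^{-1}\log|\Theta_N|\to\phi_\nu$ in $L^1(\T)$. By \eqref{eq:cap} and Jensen's inequality, the mean of $\phi_\nu$ is at most $\log\capa E$ over every arc on which the density of $\mu$ is bounded below. By continuity, $\phi_\nu\leq\log\capa E$ on $E$.

Let $\mathfrak g_E\geq0$ be the Green function of the connected domain $\widehat{\mathbb C}\setminus E$ with pole at infinity. The function $\phi_\nu-\log\capa E-\mathfrak g_E$ is subharmonic in this domain, has non-positive upper limits at the boundary, and vanishes at infinity. By the maximum principle, it vanishes identically. Now let $z_1$ be an endpoint of a component $J'$ of $\T\setminus E$. Comparing with the Green function for the arc $\T\setminus J'$, we obtain
\begin{equation*}
\phi_\nu(z)-\phi_\nu(z_1)\geq\mathfrak g_E(z)\geq\mathfrak g_{\T\setminus J'}(z)\geq c|z-z_1|^{1/2}
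\end{equation*}
for $z\in J'$ near $z_1$. This contradicts the modulus of continuity and proves the claim.

Given $H>1$, we can thus find $z_0\in\T$ and $\delta>0$ with $\nu(\{|z-z_0|<\delta/2\})>H\delta$. For large $N$ in the subsequence, the spectral subspace of $\mathcal U$ for this arc has dimension at least $H\delta N$. With $n:=\lfloor H\delta N/2\rfloor$, its intersection with $\Pi_{N-n}$ has dimension at least $n$. For $\Psi$ in the intersection,
\begin{equation*}
\|(z-z_0)^n\Psi\|_{L^2(\mu)}=\|(\mathcal U-z_0)^n\Psi\|_{L^2(\mu)}\leq(\delta/2)^n\|\Psi\|_{L^2(\mu)}.
\end{equation*}
Therefore $\|\hat u\|_{L^2(|z-z_0|>\delta)}\leq2^{-n}\|u\|_2\leq\delta\|u\|_\infty$ for large $N$, by \eqref{eq:2inf}. Lemma \ref{Lem:spread} yields $u\neq0$ with $\|u\|_\tau\geq c(HN)^\alpha\|u\|_p$. Since $H$ is arbitrary, \eqref{eq:B} fails.
\end{proof}

For the most common smooth window the loss is a power of $N$.

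\begin{Exa}\label{Exa:bump}
Let $d=1$ and $0<b<1$. Suppose that one profile is
\begin{equation*}
g_m(\xi)=\exp\Big(-\frac1{\xi(b-\xi)}\Big)\quad\text{on }(0,b),
\end{equation*}
and zero elsewhere. Put $\delta:=N^{-1/2}$. A Chebyshev polynomial in an affine function of $\cos2\pi(\xi-\frac{b-\delta}2)$, multiplied by a power of $z$, gives a polynomial $\Theta(z)$ of degree at most $N/2$ with
\begin{equation*}
|\Theta|\leq1\ \text{ for }\xi\in[0,b-\delta],\qquad|\Theta|\geq\tfrac12\exp(cN^{3/4})\ \text{ for }\xi\in[b-\delta/2,b].
\end{equation*}
On $I:=[b-\delta/2,b-\delta/4]$ we have $g_m\geq\exp(-CN^{1/2})$. Every polynomial $\Psi(z)$ of degree less than $n:=\lfloor N^{2/3}\rfloor$ satisfies $\|\Psi\|_{L^\infty(\T)}\leq(C/\delta)^{Cn}\|\Psi\|_{L^2(I)}$. Hence $\hat u=\Theta\Psi g_m$ satisfies
\begin{equation*}
\|\hat u\|_{L^2(0,b-\delta)}\leq\exp(-cN^{3/4})\|u\|_2
\end{equation*}
for large $N$. Since $g_m\in\cG$, the proof of \eqref{eq:2inf} now gives $\|u\|_2\leq N^C\|u\|_\infty$. Lemma \ref{Lem:spread}, with $2\pi\delta$ in place of $\delta$, produces a non-zero $f\in\Sigma_N$ with
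\begin{equation*}
\|f\|_{X^\tau}\geq cN^{7\alpha/6}\|f\|_{X^p}.
\end{equation*}
\end{Exa}

\section{Application to Nonlinear Approximation Theory}\label{Sec:8}
We return to the approximation problem of \cite[Section 7]{ON}. Given a painless NSGF and $0<p<\infty$, let $\Sigma_N$ be formed from the dual atoms $\tilde h_{m,n}$, and let $\sigma_N(f)_p:=\inf_{s\in\Sigma_N}\|f-s\|_{X^p}$. The thresholding approximant $f_N$ consists of those $N$ terms of
\begin{equation*}
f=\sum_{m,n}\langle f,h_{m,n}\rangle\tilde h_{m,n}
\end{equation*}
for which $w_m|\langle f,h_{m,n}\rangle|$ is largest. Approximation in $L^2(\R^d)$ is the case $p=2$, $w_m=1$.

\begin{The}\label{The:Inverse}
Consider a painless NSGF furnished by Theorem \ref{The:Main}, and let $f\in X^p$ with $0<p<\infty$.
\begin{enumerate}
\item For all $\varepsilon,\beta>0$ there is $C$, independent of $f$ and $N$, such that
\begin{equation*}
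\|f-f_{N'}\|_{X^p}\leq C\big(\sigma_N(f)_p+N^{-\beta}\|f\|_{X^p}\big),\qquad N'\geq N^{1+\varepsilon}.
\end{equation*}
\item For $0<\alpha_0\leq\infty$ the following are equivalent:
\begin{enumerate}
\item $\sigma_N(f)_p=O(N^{-\alpha})$ for all $\alpha<\alpha_0$;
\item $f\in X^\tau$ whenever $0<1/\tau-1/p<\alpha_0$;
\item $\|f-f_N\|_{X^p}=O(N^{-\alpha})$ for all $\alpha<\alpha_0$.
\end{enumerate}
\end{enumerate}
\end{The}
\begin{proof}
Let $e_N(f)$ be the $\ell^p$-quasi-norm of the sequence $\{w_m\langle f,h_{m,n}\rangle\}$ with its $N$ largest entries removed. Proposition \ref{Pro:frame} and Stechkin's inequality give
\begin{equation}\label{eq:stech}
\|f-f_N\|_{X^p}\leq Ce_N(f),\qquad e_N(f)\leq CN^{-(1/\tau-1/p)}\|f\|_{X^\tau}.
\end{equation}
Choose $\tau$ so that $\alpha=1/\tau-1/p$ equals $2\beta/\varepsilon$. Let $s\in\Sigma_N$ satisfy $\|f-s\|_{X^p}\leq\|f\|_{X^p}$. By Theorem \ref{The:Main} and Remark \ref{Rem:dual}, $\|s\|_{X^\tau}\leq CN^{(1+\varepsilon/2)\alpha}\|f\|_{X^p}$. Hence $e_{N'}(s)\leq CN^{-\beta}\|f\|_{X^p}$. Since $e_{N'}(f)\leq C(\|f-s\|_{X^p}+e_{N'}(s))$, taking the infimum over $s$ gives
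\begin{equation}\label{eq:leb}
e_{N'}(f)\leq C\big(\sigma_N(f)_p+N^{-\beta}\|f\|_{X^p}\big).
\end{equation}
This proves (1).

If (a) holds, then \eqref{eq:leb} gives $e_N(f)=O(N^{-\alpha})$ for all $\alpha<\alpha_0$. The $N$th largest coefficient is then $O(N^{-\alpha-1/p})$, and (b) follows from Proposition \ref{Pro:frame}. By \eqref{eq:stech}, (b) implies (c), and (c) clearly implies (a).
\end{proof}

We close by expressing the results through the approximation spaces $\mathcal A^\alpha_q$, which consist of the $f\in X^p$ with $\{N^{\alpha-1/q}\sigma_N(f)_p\}_N\in\ell^q$ \cite[Chapter 7]{DL}. For the frames of Theorem \ref{The:Main} and $\alpha=1/\tau-1/p$,
\begin{equation*}
X^\tau\subset\mathcal A^\alpha_\tau\subset\bigcap_{\tau'>\tau}X^{\tau'}.
\end{equation*}
The first inclusion holds for every painless NSGF. By the closed graph theorem, an inclusion $\mathcal A^\alpha_\tau\subset X^{\tau'}$ implies a Bernstein inequality for $X^{\tau'}$ with exponent $\alpha$. Theorem \ref{The:Neg} therefore shows that the first inclusion is strict for every frame with an oversampled window, and Example \ref{Exa:bump} shows that the second can fail. Frames over the same covering thus share their decomposition spaces, but the signals that they approximate to a given order depend on the windows.

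\appendix
\section{Proof of Lemma \ref{Lem:single}}\label{App}
The idea is to approximate $\varphi$, with small \emph{relative} error, by a trigonometric polynomial with few terms. We use repeatedly that
\begin{equation}\label{eq:lower}
\varphi_1(\xi)\geq e^{-W_j}\qquad\text{for }2^{-j-2}\leq\xi\leq1-2^{-j-2}.
\end{equation}

\begin{proof}
Put $\epsilon:=e^{-2t_{K+3}}$. We first find a set $\mathcal N\subset\Z$ with $\#\mathcal N\leq L_K^4$ and, for each $y\in[0,1]$, a trigonometric polynomial $H_y$ with frequencies in $\mathcal N$ such that
\begin{equation}\label{eq:rel}
|H_y(\xi)-\varphi_1(\xi)e^{2\pi iy\xi}|\leq\epsilon\varphi_1(\xi)+C\exp(-2^{4K^2}),\qquad\xi\in[0,1].
\end{equation}

Discard the terms with $j>8K^3$ in \eqref{eq:phi}. Their sum is at most $C\exp(-2^{4K^2})$. For $j\leq8K^3$, let $\psi_j$ be either of the functions
\begin{equation*}
e^{-W_j}\psi(2^j\xi)e^{2\pi iy\xi},\qquad e^{-W_j}\psi(2^j(1-\xi))e^{2\pi iy\xi}.
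\end{equation*}
Put $q_j:=1$ if $j\leq K^2$, and $q_j:=2^{j-1}$ otherwise. We replace $\psi_j$ by its periodization
\begin{equation*}
\sum_{l\in\Z}\psi_j(\xi+l/q_j)=q_j\sum_{n\in q_j\Z}\hat\psi_j(n)e^{2\pi in\xi}.
\end{equation*}
On $[0,1]$ this changes nothing if $j\leq K^2$. If $j>K^2$, it adds copies of $\psi_j$ with disjoint supports, all at distance at least $2^{-j}$ from $\{0,1\}$. By \eqref{eq:lower}, the copies are bounded by $e^{W_{j-1}-W_j}\varphi_1$. Now $W_j-W_{j-1}\geq2^{K^{4/3}}/K$ for $j>K^2$, whereas $t_{K+3}=2^{O(K\log K)}$. The total error from all copies is therefore at most $\epsilon\varphi_1$.

Next, $|\hat\psi_j(n)|\leq C2^{-j}\exp(-c|n/2^j|^{1/2})$. Keeping only the terms with $|n|\leq2^{j+10K^2}$ thus costs at most $C\exp(-c2^{5K^2})$ for each $j$. The remaining frequencies do not depend on $y$, and there are at most $CK^32^{11K^2}\leq L_K^4$ of them in all. This proves \eqref{eq:rel}. Taking tensor products, we obtain for $y\in[0,1]^d$ polynomials $H_y$ with frequencies in $\mathcal N^d$ and
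\begin{equation}\label{eq:reld}
|H_y(\xi)-\varphi(\xi)e^{2\pi iy\cdot\xi}|\leq C\epsilon\varphi(\xi)+C\exp(-2^{4K^2}),\qquad\xi\in P.
\end{equation}

Write $\hat u=\varphi\Psi$ with $\Psi(\xi)=\sum_{n\in\Lambda}c_ne^{-2\pi in\cdot\xi}$. Then $\|\Psi\|_\infty^2\leq M_K^{1/2}\|\Psi\|_{L^2(P)}^2$. The points of $P$ within distance $2^{-K^3-2}$ of its boundary form a set of measure at most $d/M_K$, so they carry at most half of the $L^2$-mass of $\Psi$. By \eqref{eq:lower},
\begin{equation}\label{eq:riesz}
\|\Psi\|_{L^2(P)}\leq\sqrt2\exp(d2^{K^2})\|u\|_2.
\end{equation}

If $n\in\Z^d\setminus(\Lambda-\mathcal N^d)$, then $\int_PH_y\Psi e^{2\pi in\cdot\xi}d\xi=0$. Hence $u(n+y)$ is a Fourier coefficient of $(\varphi e^{2\pi iy\cdot\xi}-H_y)\Psi$. Bessel's inequality, \eqref{eq:reld} and \eqref{eq:riesz} give
\begin{equation}\label{eq:bessel}
\sum_{n\notin\Lambda-\mathcal N^d}|u(n+y)|^2\leq C\epsilon^2\|u\|_2^2,\qquad y\in[0,1]^d.
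\end{equation}
Let $E:=\Lambda-\mathcal N^d+[0,1)^d$, a union of at most $L_K^{4d}\#\Lambda$ unit cubes. Integrating \eqref{eq:bessel} in $y$, we get
\begin{equation*}
\|u\|_2^2\leq2\int_E|u|^2\leq2|E|\,\|u\|_\infty^2\leq M_K\|u\|_\infty^2.
\end{equation*}
Inserting this in \eqref{eq:bessel} shows that $|u|\leq C\epsilon M_K^{1/2}\|u\|_\infty\leq e^{-t_{K+3}}\|u\|_\infty$ outside $E$. Inserting it in \eqref{eq:riesz}, and using $\sum_n|c_n|\leq M_K^{1/4}\|\Psi\|_{L^2(P)}$, gives the bound on the coefficients.
\end{proof}

\end{document}
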